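\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\Hq}{\mathsf{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ext}[1]{\langle #1\rangle}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\st}{st}

\title{The Complexity of Variable Independence\\ in Linear and Nonlinear Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

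\begin{document}
\maketitle

\begin{abstract}
Two variables of a formula are independent if the formula is a Boolean combination of parts whose variables stay within the blocks of some partition separating the two. For quantifier-free linear real arithmetic, this property was known to be in $\NP^\NP$ and to be $\coNP$-hard under conjunctive truth-table reductions. We show that it is complete for $\Theta_2^p=\mathsf{P}^{\NP[\log]}$ under randomized many-one reductions, and that the same holds for integer and mixed linear arithmetic. The reductions become deterministic under a standard circuit hypothesis, whereas unconditional deterministic hardness meets a known relativization barrier. Computing the finest decomposing partition is $\FP^{\NP}_{\parallel}$-complete without any hypothesis. We also settle the complexity of variable decomposability for polynomial constraints over the reals: it is complete for the universal theory of the reals.
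\end{abstract}

\section{Introduction}

A constraint database \cite{KLP} stores a possibly infinite relation as a formula that defines it. Queries on such a relation become cheaper when its attributes fall into groups that can be processed separately \cite{CGKT}. We study how hard it is to find these groups.

\subsection{Variable independence}

Let $\Pi$ be a partition of the free variables of a formula $\varphi$. The formula is \emph{$\Pi$-decomposable} if it is equivalent to a Boolean combination of formulas, each of which has its free variables in one block of $\Pi$. Two variables are \emph{independent} if some such $\Pi$ separates them, and \emph{dependent} otherwise. In the decomposability problem the partition is part of the input. In the independence problem it is not.

\begin{example}\label{ex:intro}
Each of the formulas
\[
s=t\wedge u=s,\qquad u=s,\qquad u=s\vee u=t
\]
in the variables $s,t,u$ entails the next one. The variables $s$ and $t$ are dependent in the first, independent in the second, and dependent again in the third. Moreover, fixing one variable of the first formula leaves a single model. So dependence need not be visible when only two variables vary.
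\end{example}

We consider linear real, integer and mixed arithmetic (LRA, LIA, LIRA), which we call the \emph{linear theories}, and the theory of the real field (RCF).

\subsection{History}

Libkin \cite{Lib} proved decomposability decidable over LRA, LIA and RCF. When the number of variables is unbounded, his algorithms take doubly exponential time. Cosmadakis, Kuper and Libkin \cite{CKL} showed that every formula has a finest decomposing partition. Veanes et al.\ \cite{VBNB} brought the subject into SMT solving, and Hague et al.\ \cite{HLRW} proved decomposability $\coNP$-complete over LIA.

The closest work to ours is that of Mayorov \cite{May}. His main theorem is that decomposability is $\coNP$-complete over LRA, which puts independence in $\NP^\NP$. He also proves independence $\coNP$-hard under conjunctive truth-table reductions, and asks for its precise complexity. Bergstr\"a\ss er, Ganardi, Lin and Zetzsche \cite{BGLZ} obtained $\coNP$-completeness of monadic decomposability for all three linear theories by eliminating Ramsey quantifiers; we use their elimination theorem. We know of no later improvement for independence, and of no tight bound for RCF.

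\subsection{Motivation}

A decomposability test checks one partition, and there are exponentially many to choose from. It is tempting to hope that dependence has a short certificate, for instance a path of directly interacting variables. Example~\ref{ex:intro} shows the difficulty. Adding a few models can destroy a dependence, and in a larger formula these models can be hard to find. We turn this observation into a lower bound and match it with an algorithm.

\subsection{Contributions}

Throughout, the input formula is quantifier-free and has $n$ variables. Our main result answers Mayorov's question, with randomized reductions on the hardness side.

\begin{theorem}\label{thm:main}
Over each linear theory, variable independence is $\Theta_2^p$-complete under randomized many-one reductions. More precisely:
\begin{enumerate}
\item[(a)] It can be decided in polynomial time with $O(\log n)$ queries to $\NP$.
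\item[(b)] Every $L\in\Theta_2^p$ has a randomized polynomial-time reduction to it that never errs on inputs $x\notin L$ and errs with probability less than $2^{-|x|}$ on inputs $x\in L$. The formulas produced use only equalities between variables.
\item[(c)] The reduction can be made deterministic with polynomial advice. It can be made deterministic without advice if some language in $\mathsf{E}$ requires SAT-oracle circuits of size $2^{\Omega(\ell)}$ at all large input lengths $\ell$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:collapse}
Unless the polynomial hierarchy collapses, variable independence over a linear theory is not in $\coNP$, not in $\NP$, and not $\NP^\NP$-hard.
\end{corollary}

We do not prove $\Theta_2^p$-hardness under deterministic many-one reductions unconditionally. Proposition~\ref{prop:barrier} shows that even $\NP$-hardness in that sense would imply a statement that fails relative to an oracle of Buhrman and Thierauf \cite{BT}.

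Next, we extend the classification of decomposability to polynomial constraints. Here $\exists\R$ is the class of problems that reduce to the existential theory of the reals, and $\forall\R$ is the class of their complements.

\begin{theorem}\label{thm:rcf}
Over RCF, deciding $\Pi$-decomposability is $\forall\R$-complete, even for binary partitions. Variable independence can be decided in polynomial time with $O(\log n)$ queries to $\exists\R$.
\end{theorem}

Finally, we classify the search problem. Put $\CC=\NP$ for the linear theories and $\CC=\exists\R$ for RCF.

\begin{theorem}\label{thm:function}
Over each of the four theories, computing the finest decomposing partition is $\FP^{\CC}_{\parallel}$-complete under deterministic metric reductions. The partition can also be computed with at most $\binom n2$ adaptive satisfiability tests in the same theory.
\end{theorem}

\subsection{Organization}

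Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:upper} contains the upper bounds and Section~\ref{sec:lower} the lower bounds. Section~\ref{sec:concl} lists what remains open. Three lemmas needed only for RCF are proved in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and notation}

LRA and LIA are the theories of $(\R,+,<,0,1)$ and $(\mathbb{Z},+,<,0,1)$. LIRA extends LRA by the floor function, and RCF extends it by multiplication. Integer coefficients are written in binary. We write $\U$ for the universe, $V$ for the set of the $n\ge2$ variables of $\varphi$, and $S\subseteq\U^V$ for its set of models.

Let $T\subseteq\U^E$ and $X\subseteq E$. The \emph{row} of $a\in\U^X$ is $T_a=\{b\in\U^{E\setminus X}:(a,b)\in T\}$. We also call it a \emph{slice} of $T$ with variables $E\setminus X$. We say that $X$ \emph{splits} $T$ if there are only finitely many distinct rows. Equivalently, $T$ is a finite union of products $A\times B$ with $A\subseteq\U^X$ and $B\subseteq\U^{E\setminus X}$. The following facts are immediate from these two descriptions.
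\begin{itemize}
\item If $X$ splits $T$, then so does $E\setminus X$.
\item The subsets of $\U^E$ split by $X$ form a Boolean algebra.
\item If $X$ splits $T$ and $E'\subseteq E$, then $X\cap E'$ splits every slice of $T$ with variables $E'$, and also the projection of $T$ to $\U^{E'}$.
\end{itemize}

\begin{lemma}[cf.\ \cite{Lib}]\label{lem:split}
The formula $\varphi$ is $\Pi$-decomposable if and only if every block of $\Pi$ splits $S$.
\end{lemma}
\begin{proof}
For one direction, put a decomposition into disjunctive normal form. For the other, note that for each block, having the same row is a definable equivalence relation with finitely many classes. Changing one block at a time shows that $S$ is a union of products of such classes. Each theory has an elementary substructure whose elements are all definable: the rationals, the integers or the real algebraic numbers. Every class has a representative there, so it is definable without parameters.
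\end{proof}

Hence two variables are independent exactly when some set that splits $S$ contains one of them but not the other.

\subsection{Complexity theory}

Satisfiability of existential formulas is $\CC$-complete in each theory. The class $\CC$ is closed under guessing polynomially many bits and then asking a conjunction of polynomially many questions in $\CC$; for $\exists\R$ see \cite{EHM}. The class $\FP^{\CC}_{\parallel}$ consists of the functions computable in polynomial time with nonadaptive queries to $\CC$. A \emph{metric reduction} is a polynomial-time algorithm that calls the target function once. The class $\Theta_2^p$ can be defined either by logarithmically many adaptive queries to $\NP$ or by polynomially many nonadaptive ones \cite{BH}.

\section{Upper bounds}\label{sec:upper}

We first describe the finest partition through a family of connected sets of variables. Connectedness is not obviously in $\CC$, but the weaker notion of linkage is. We then show that a polynomially bounded optimization over linked sets forces them to be connected. The linkage test for RCF comes last.

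\subsection{Linked and connected sets}

\begin{definition}
Disjoint sets $X,Y\subseteq V$ are \emph{linked} if some slice of $S$ with variables $X\cup Y$ is not split by $X$. A nonempty set $E\subseteq V$ is \emph{connected} if $X$ and $E\setminus X$ are linked whenever $\varnothing\ne X\subsetneq E$.
\end{definition}

Linkage is symmetric, and linked sets are nonempty.

\begin{lemma}\label{lem:connected}
Disjoint sets $X$ and $Y$ are linked if and only if some connected set $E\subseteq X\cup Y$ meets both.
\end{lemma}
\begin{proof}
Splitting passes to slices. So if $E\cap X$ and $E\cap Y$ are linked, then so are $X$ and $Y$. This proves the ``if'' direction.

Conversely, choose a minimal $E\subseteq X\cup Y$ such that $E\cap X$ and $E\cap Y$ are linked. Let $T$ be a slice with variables $E$ that is not split by $E\cap X$. Suppose that $E$ is the disjoint union of nonempty sets $A$ and $B$ that are not linked. Then $T$ has finitely many rows $T_a\subseteq\U^B$ and finitely many columns $T^b\subseteq\U^A$. We have
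\[
T=\bigcup_{R\text{ a row}}\Big(\bigcap_{b\in R}T^b\cap\bigcap_{b\notin R}(\U^A\setminus T^b)\Big)\times R.
\]
Thus $T$ is a finite Boolean combination of sets $T^b\times\U^B$ and $\U^A\times T_a$. The rows and columns are slices of $S$ with fewer variables than $E$. By minimality, $A\cap X$ splits every column and $B\cap X$ splits every row. Hence $E\cap X$ splits $T$, a contradiction. So $E$ is connected.
\end{proof}

Let $\Pi^*$ be the partition of $V$ into the components of the hypergraph whose edges are the connected sets. By Lemma~\ref{lem:connected} with $Y=V\setminus X$, a set $X$ splits $S$ exactly when it is a union of blocks of $\Pi^*$. So $\Pi^*$ is the finest decomposing partition of \cite{CKL}, and two variables are independent exactly when $\Pi^*$ separates them.

\subsection{Testing linkage}

\begin{theorem}\label{thm:link}
Given $\varphi$, $X$ and $Y$, deciding whether $X$ and $Y$ are linked is in $\CC$.
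\end{theorem}
\begin{proof}
We treat the linear theories here and RCF in Section~\ref{sec:rcf}. The formula $\exists^{\mathrm{ram}}x,x'\,\psi(x,x',z)$ says that there is an infinite sequence of distinct tuples $a_i$ with $\psi(a_i,a_j,z)$ for all $i<j$. By \cite[Theorems 5.1, 6.1 and 7.1]{BGLZ}, for existential $\psi$ in a linear theory, an equivalent existential formula with free variables $z$ can be computed in polynomial time.

Write $\varphi=\varphi(x,y,z)$, where $x$ and $y$ list $X$ and $Y$. Then $X$ and $Y$ are linked if and only if
\[
\exists z\ \exists^{\mathrm{ram}}x,x'\ \exists y\ \big(\varphi(x,y,z)\leftrightarrow\neg\varphi(x',y,z)\big).
\]
This is therefore a single satisfiability test.
\end{proof}

\subsection{Computing the finest partition}\label{sec:finest}

For a sequence $(E_1,\dots,E_m)$ of subsets of $V$, let $\Pi_i$ be the partition of $V$ into the components of the hypergraph with edges $E_1,\dots,E_i$. In particular, $\Pi_0$ consists of singletons.

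\begin{definition}
The sequence is \emph{merging} if for each $i$ there is a union $X_i$ of blocks of $\Pi_{i-1}$ such that $E_i\cap X_i$ and $E_i\setminus X_i$ are linked. Its \emph{weight} is $\sum_i(n+1-|E_i|)$.
\end{definition}

Each $E_i$ in a merging sequence joins at least two blocks. Hence $m\le n-1$, and the weight is at most $(n-1)^2$. The empty sequence is merging and has weight $0$. A merging sequence may join variables that are independent, but an optimal one does not.

\begin{lemma}\label{lem:weight}
Every merging sequence of maximum weight satisfies $\Pi_m=\Pi^*$.
\end{lemma}
\begin{proof}
Suppose that some $E_i$ is not connected. By Lemma~\ref{lem:connected}, there is a connected $E'\subsetneq E_i$ that meets both $X_i$ and its complement. Replace $E_i$ by $E'$. The $i$-th condition holds because $E'$ is connected. The later partitions can only become finer, so each later $X_j$ is still a union of blocks of $\Pi_{j-1}$. We have obtained a merging sequence of greater weight, which is impossible. Hence every $E_i$ is connected, and $\Pi_m$ refines $\Pi^*$.

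If $\Pi_m\ne\Pi^*$, then some connected set $E$ meets both a block $X$ of $\Pi_m$ and its complement. Appending $E$ gives a merging sequence and increases the weight by $n+1-|E|\ge1$. This is again impossible.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm:main}, \ref{thm:rcf} and \ref{thm:function}]
Let $Q(w,x,y)$ say that some merging sequence of weight at least $w$ has $x$ and $y$ in one block of $\Pi_m$. This predicate is in $\CC$: guess the sets $E_i$ and $X_i$, and apply Theorem~\ref{thm:link}.

Binary search with the queries $Q(w,x,x)$ finds the maximum weight $w^*$ in $O(\log n)$ steps. By Lemma~\ref{lem:weight}, $x$ and $y$ are independent if and only if $Q(w^*,x,y)$ is false. Alternatively, asking all $O(n^4)$ queries $Q(w,x,y)$ at once determines both $w^*$ and $\Pi^*$.

For the adaptive algorithm, enumerate $V$ as $x_1,\dots,x_n$ and put $V_k=\{x_1,\dots,x_k\}$. Let $\Sigma_k$ be the partition of $V_k$ into the components of its connected subsets. A connected subset of $V_k$ that meets a block $B$ of $\Sigma_{k-1}$ and is not contained in $B$ must contain $x_k$. By Lemma~\ref{lem:connected}, $\Sigma_k$ is therefore obtained by merging $x_k$ with those blocks $B$ that are linked to $V_k\setminus B$. This takes at most $k-1$ tests, and $\Sigma_n=\Pi^*$.

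Finally, $\varphi$ fails to be $\Pi$-decomposable exactly when some block of $\Pi$ is linked to its complement. Over RCF, decomposability is thus in $\forall\R$.
\end{proof}

The adaptive algorithm is similar in spirit to the attribute-by-attribute factorization of finite relations in \cite{OKA}.

\subsection{Polynomial constraints}\label{sec:rcf}

It remains to prove Theorem~\ref{thm:link} for RCF. We use standard facts about semialgebraic sets \cite{BPR,vdD}, in particular definable choice, generic continuity of semialgebraic maps, and the following two.
\begin{itemize}
\item If $A\neq\varnothing$, then $\dim(\cl A\setminus A)<\dim A$. We set $\dim\varnothing=-1$.
\item Two dense semialgebraic subsets of a semialgebraic set have dense intersection.
\end{itemize}

\subsubsection{Limit sets}

Following B\"urgisser and Cucker \cite{BC}, we write $\Hq\eps$ for ``for all sufficiently small $\eps>0$''. For a tuple $\eps$, it stands for $\Hq\eps_1\cdots\Hq\eps_k$. For a formula $\theta(u,\eps)$, put
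\[
\lim\theta=\{u\in\R^d:\ \forall r>0\ \Hq\eps\ \exists u'\,(\theta(u',\eps)\wedge|u-u'|<r)\}.
\]
This is a closed semialgebraic set. If $\eps$ does not occur in $\theta$, it is the closure of the set defined by $\theta$. A \emph{presentation} of a closed set $C$ is an existential formula $\theta$ with $C=\lim\theta$. Formulas may contain further variables as real parameters. None of the constructions below depends on their values.

The following three lemmas are proved in Appendix~\ref{app}.

\begin{lemma}[Intersection]\label{lem:inter}
Given a presentation $\theta$ of $C\subseteq\R^d$ and an existential formula $\chi(u,\tau)$, one can compute in polynomial time a presentation of $\lim\,(u\in C\wedge\chi(u,\tau))$. It consists of one copy of $\theta$ and a part of size polynomial in $d$ and $|\chi|$. Moreover, with one new variable $\rho$,
\begin{equation}\label{eq:nonempty}
C\ne\varnothing\iff\Hq\rho\ \Hq\eps\ \exists u\,(\theta(u,\eps)\wedge|u|\le1/\rho).
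\end{equation}
\end{lemma}

\begin{lemma}[Elimination]\label{lem:elim}
Deciding sentences $\exists z\,\Hq\tau\,\chi(z,\tau)$, where $z$ and $\tau$ are tuples of any length and $\chi$ is existential, is in $\exists\R$.
\end{lemma}

\begin{lemma}[Sampling]\label{lem:sample}
Given a presentation of $C\subseteq\R^d$, one can compute in polynomial time a number $N\ge d$ and a presentation of a set $\Gamma\subseteq\R^N\times\R^d$ such that:
\begin{enumerate}
\item[(a)] $\dim\Gamma\le N$;
\item[(b)] if $C\neq\varnothing$, then for each $\omega=(w,w')\in\R^d\times\R^{N-d}$ there is a point $u$ of $C$ nearest to $w$ with $(\omega,u)\in\Gamma$.
\end{enumerate}
\end{lemma}

The elimination of a leading $\Hq$ is known \cite{BC}. Schaefer and \v{S}tefankovi\v{c} \cite{SS} ask what happens when $\Hq$ stands in the middle of a prefix. Lemma~\ref{lem:elim} covers the case where it stands between two existential blocks. Lemma~\ref{lem:sample} is a variant of the critical point method \cite{BPR}.

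\subsubsection{A local criterion for splitting}

Let $T\subseteq\R^X\times\R^Y=\R^d$ be semialgebraic. Write $u\sim u'$ if the $X$-parts of $u$ and $u'$ have the same row in $T$. Let $T^{(i)}$ be $T$ for even $i$ and $\R^d\setminus T$ for odd $i$. Form the classical difference chain
\[
C_{-1}=\R^d,\qquad A_i=C_{i-1}\cap T^{(i)},\qquad C_i=\cl A_i .
\]
Since $C_i\subseteq C_{i-1}$, we have $C_i\cap T^{(i)}=A_i$. Hence $A_{i+1}=\cl A_i\setminus A_i$, and so $C_{d+1}=\varnothing$. Also $T\subseteq C_0$ and $C_i\setminus C_{i+1}\subseteq T^{(i)}$. Therefore
\begin{equation}\label{eq:chain}
T=\bigcup_{i\le d,\ i\text{ even}}(C_i\setminus C_{i+1}).
\end{equation}

Let $\Gamma_i\subseteq\R^{N_i}\times\R^d$ be a semialgebraic set with properties (a) and (b) of Lemma~\ref{lem:sample} for $C_i$. Call $\omega\in\R^{N_i}$ \emph{$i$-active} if for every $r>0$ there are points $(\omega,u)$ and $(\omega',u')$ of $\Gamma_i$ at distance less than $r$ with $u\not\sim u'$.

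\begin{lemma}\label{lem:active}
The set $X$ fails to split $T$ if and only if, for some $i\in\{0,\dots,d\}$, the set of $i$-active points has nonempty interior.
\end{lemma}
\begin{proof}
Suppose that $X$ splits $T$. Divide $\Gamma_i$ into finitely many semialgebraic pieces according to the class of $u$. For each piece $P$, the frontier $\cl P\setminus P$ has dimension less than $N_i$. So, outside a set of dimension less than $N_i$, a point $\omega$ has a finite fibre in $\Gamma_i$, and this fibre meets no frontier. Each point of such a fibre has a neighbourhood that meets only its own piece. Hence $\omega$ is not $i$-active.

Conversely, suppose that for every $i$ the set of $i$-active points has empty interior. We show by induction that $X$ splits $C_i$. By \eqref{eq:chain}, it then splits $T$. The cases $i=-1$ and $C_i=\varnothing$ are trivial.

Otherwise, choose a semialgebraic map $\nu\colon\R^{N_i}\to C_i$ such that $(\omega,\nu(\omega))\in\Gamma_i$ and $\nu(\omega)$ is a point of $C_i$ nearest to $w$, for every $\omega=(w,w')$. There is a dense open semialgebraic set $\Omega$ on which $\nu$ is continuous and which contains no $i$-active point. On $\Omega$, the class of $\nu(\omega)$ is locally constant. Since $\Omega$ has finitely many components, $\nu(\Omega)\subseteq F\times\R^Y$ for a set $F\subseteq\R^X$ on which $T$ has only finitely many rows.

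For $c\in C_i$ we have $|\nu(\omega)-c|\le2|w-c|$. Thus $\nu(\Omega)$ is dense in $C_i$. So is $A_i$, and hence so is $A_i\cap\nu(\Omega)$. It follows that
\[
C_i=\cl\big(C_{i-1}\cap T^{(i)}\cap(F\times\R^Y)\big).
\]
Both $C_{i-1}$ and $T^{(i)}\cap(F\times\R^Y)$ are finite unions of products. The closure of a finite union of products is again one, which completes the induction.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:link} for RCF}

Write $\varphi=\varphi(x,y,z)$ as before, and let $T$ be the slice at the parameter $z$. Iterating Lemma~\ref{lem:inter} gives presentations of $C_0,\dots,C_d$ in polynomial time, because each step adds only a polynomial amount to the size. Lemma~\ref{lem:sample} then gives presentations of the sets $\Gamma_i$.

Two copies of the presentation of $\Gamma_i$, sharing the tuple $\eps$, present $\Gamma_i\times\Gamma_i\times\R^Y$. For fixed $z$, $\omega$ and $r$, the condition in the definition of activity says that this set contains a point $((\omega_1,u),(\omega',u'),y)$ with
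\[
\omega_1=\omega,\qquad |(\omega_1,u)-(\omega',u')|<r,\qquad \varphi(u_X,y,z)\leftrightarrow\neg\varphi(u'_X,y,z).
\]
These requirements are quantifier-free. By Lemma~\ref{lem:inter} and \eqref{eq:nonempty}, the condition is equivalent to $\Hq\eps'\,\xi_i(z,\omega,r,\eps')$ for an existential formula $\xi_i$ computable in polynomial time. It is monotone in $r$, so ``for every $r>0$'' may be replaced by $\Hq r$.

A semialgebraic set $A\subseteq\R^N$ has nonempty interior if and only if $\exists\omega\,\Hq\tau\,(\omega+\tau\in A)$, where $\tau$ is an $N$-tuple. Indeed, a set with empty interior lies in the zero set of a nonzero polynomial $g$, and $\Hq\tau\,(g(\omega+\tau)\ne0)$ holds for every $\omega$. By Lemma~\ref{lem:active}, $X$ and $Y$ are therefore linked if and only if
\[
\exists z,\omega\ \Hq\tau\ \Hq r\ \Hq\eps'\ \xi_i(z,\omega+\tau,r,\eps')
\]
holds for some $i\le d$. By Lemma~\ref{lem:elim}, this is in $\exists\R$. \qed

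\section{Lower bounds}\label{sec:lower}

\subsection{Variable independence}

The formulas of this subsection use only equality, so the arguments apply over every infinite universe. For a propositional formula $\psi(b_1,\dots,b_k)$, generalize Example~\ref{ex:intro} by setting
\[
G_\psi(s,t,u_1,\dots,u_k):=\bigwedge_{i=1}^k(u_i=s\vee u_i=t)\ \wedge\ \big(s=t\vee\psi(u_1=s,\dots,u_k=s)\big).
\]

\begin{lemma}\label{lem:gadget}
The variables $s$ and $t$ are independent in $G_\psi$ if and only if $\psi$ has exactly one satisfying assignment.
\end{lemma}
\begin{proof}
For $b\in\{0,1\}^k$, put $X_b=\{s\}\cup\{u_i:b_i=1\}$. The models of $G_\psi$ are the constant tuples and, for each $b$ satisfying $\psi$, the tuples that are constant on $X_b$ and constant on its complement.

If $b$ is the only satisfying assignment, then the set of models is a product, and $X_b$ splits it. If there is none, then the projection to $\{s,t\}$ is the diagonal, so $s$ and $t$ are dependent.

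Now assume that there are at least two, and let $X$ contain $s$ but not $t$. Choose a satisfying $b$ with $X_b\ne X$. Suppose first that some $u_i$ lies in $X_b\setminus X$. Fix $t$ to a value $\beta$ and project to $\{s,u_i\}$. In the resulting set, the row of $s=\alpha$ contains $\alpha$ and is contained in $\{\alpha,\beta\}$. There are infinitely many such rows, so $X$ does not split the set of models. If instead some $u_i$ lies in $X\setminus X_b$, exchange the roles of $s$ and $t$.
\end{proof}

\begin{lemma}\label{lem:series}
Let $\Phi=\bigwedge_{j=1}^mG_{\psi_j}(t_{j-1},t_j,u^j)$, where the tuples $u^j$ are disjoint. Then $t_0$ and $t_m$ are independent in $\Phi$ if and only if some $\psi_j$ has exactly one satisfying assignment.
\end{lemma}
\begin{proof}
Suppose that $\psi_j$ has a unique satisfying assignment $b$. Let $X$ consist of the set $X_b$ of the $j$-th conjunct and all variables of the earlier conjuncts. Then $X$ splits every conjunct and separates $t_0$ from $t_m$.

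Conversely, suppose that $X$ splits the set of models of $\Phi$ and contains $t_0$ but not $t_m$. Choose $j$ with $t_{j-1}\in X$ and $t_j\notin X$. Every model of the $j$-th conjunct extends to a model of $\Phi$: give all earlier variables the value of $t_{j-1}$ and all later ones the value of $t_j$. So the set of models of that conjunct is a projection of the set of models of $\Phi$. Hence $t_{j-1}$ and $t_j$ are independent in it, and Lemma~\ref{lem:gadget} applies.
\end{proof}

For a formula $\beta(b)$, let $\beta^+=(e\wedge\beta(b))\vee(\neg e\wedge\bigwedge_i\neg b_i)$ with a new variable $e$. It has exactly one more satisfying assignment than $\beta$. So Lemma~\ref{lem:gadget} already makes independence hard for $\coNP$, and for Unique SAT, under deterministic many-one reductions.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) and (c)]
Let a machine decide $L$ with $m$ nonadaptive SAT queries on input $x$. For $0\le k\le m$, the Cook--Levin theorem gives formulas $\alpha_k$ and $\beta_k$ such that:
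\begin{itemize}
\item $\alpha_k$ is satisfiable if and only if there is a set of exactly $k$ satisfiable queries such that the machine accepts when precisely these are answered positively;
\item $\beta_k$ is satisfiable if and only if more than $k$ queries are satisfiable.
\end{itemize}
Then $x\in L$ if and only if, for some $k$, $\alpha_k$ is satisfiable and $\beta_k$ is not.

Valiant and Vazirani \cite{VV} give a randomized polynomial-time map $\alpha\mapsto\alpha'$ that preserves unsatisfiability. If $\alpha$ is satisfiable, then $\alpha'$ has exactly one satisfying assignment with probability $\Omega(1/|\alpha|)$. For each $k$, draw polynomially many independent copies of $\alpha_k'$, and list the formulas $\alpha'_k\wedge\beta_k^+$, with the two conjuncts on disjoint variables.

A listed formula has exactly one satisfying assignment if and only if $\alpha_k'$ does and $\beta_k$ is unsatisfiable. If $x\notin L$, this never happens. If $x\in L$, it happens for some listed formula, except with probability less than $2^{-|x|}$. Applying Lemma~\ref{lem:series} to the list proves (b).

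By a union bound, one random string works for all inputs of a given length, and it can serve as advice. Under the circuit hypothesis, Klivans and van Melkebeek \cite{KvM} construct a polynomial-time generator with seed length $O(\log M)$ that fools SAT-oracle circuits of size $M$ with error at most $1/10$. For fixed $x$, a SAT-oracle circuit of polynomial size can test whether a random string produces a list with a uniquely satisfiable member. So if $x\in L$, some seed produces such a list. If $x\notin L$, no seed does. Concatenate the lists for all seeds and apply Lemma~\ref{lem:series}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:collapse}]
Membership in $\coNP$ would give $\NP\subseteq\coNP/\mathsf{poly}$ by Theorem~\ref{thm:main}(c), and this collapses the hierarchy \cite{Yap}. Membership in $\NP$ would give $\NP=\coNP$. Hardness for $\NP^\NP$ would give $\NP^\NP=\Theta_2^p$ by Theorem~\ref{thm:main}(a).
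\end{proof}

\subsection{Decomposability and the finest partition}

\begin{proof}[Proof of the lower bounds in Theorems \ref{thm:rcf} and \ref{thm:function}]
Let $\psi_1,\dots,\psi_m$ be quantifier-free formulas of the theory on disjoint variables. With new variables $s_j$ and $t_j$, consider
\[
\bigwedge_{j=1}^m(\neg\psi_j\vee s_j=t_j).
\]
If $\psi_j$ is unsatisfiable, then the value of $s_j$ is irrelevant, so $\{s_j\}$ splits the set of models. If $\psi_j$ is satisfiable, fix its variables to a model, fix $s_l=t_l$ for $l\ne j$, and fix the other variables apart from $s_j,t_j$ arbitrarily. The resulting slice is the diagonal $s_j=t_j$, so $s_j$ and $t_j$ are dependent.

The finest partition thus answers all $m$ satisfiability questions at once, which proves $\FP^{\CC}_{\parallel}$-hardness. For $m=1$, the formula is $\{\{s_1\},V\setminus\{s_1\}\}$-decomposable exactly when $\psi_1$ is unsatisfiable. Over RCF, this proves $\forall\R$-hardness.
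\end{proof}

\subsection{A barrier to deterministic reductions}

A language $L$ has \emph{$\coNP$-checkable proofs generated in $\FP^{\NP}_{\parallel}$} if there are a polynomially balanced relation $R\in\coNP$ and a function $g\in\FP^{\NP}_{\parallel}$ such that
\[
x\in L\iff\exists y\,R(x,y)\iff R(x,g(x)).
\]
Buhrman and Thierauf \cite{BT} construct an oracle relative to which some language in $\NP$ has no such proofs. They use it to explain why deterministic hardness is difficult to prove for Unique SAT and for the unique optimal clique problem. The same obstacle applies here.

\begin{proposition}\label{prop:barrier}
If variable independence over a linear theory is $\NP$-hard under deterministic polynomial-time many-one reductions, then every language in $\NP$ has $\coNP$-checkable proofs generated in $\FP^{\NP}_{\parallel}$.
\end{proposition}
\begin{proof}
Let the reduction map $x$ to a formula and two of its variables. Let $R(x,X)$ say that $X$ separates the two variables and splits the set of models. This relation is in $\coNP$ by Theorem~\ref{thm:link}. Let $g(x)$ be the block of $\Pi^*$ that contains the first variable. This function is in $\FP^{\NP}_{\parallel}$ by Theorem~\ref{thm:function}.
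\end{proof}

\section{Conclusions and future work}\label{sec:concl}

Over the linear theories, finding a separating partition is harder than checking one, unless the polynomial hierarchy collapses. Still, logarithmically many $\NP$ queries decide whether one exists. The algorithms of Section~\ref{sec:finest} use the theory only through the linkage test, so they apply wherever such a test is available.

Two questions remain. The first is whether the hypothesis in Theorem~\ref{thm:main}(c) can be removed, which by Proposition~\ref{prop:barrier} calls for a nonrelativizing argument. The second is the exact complexity of variable independence over RCF. Our results make it hard for $\forall\R$, hard for $\Theta_2^p$ under randomized reductions, and decidable with logarithmically many queries to $\exists\R$.

\appendix
\section{Facts about limit sets}\label{app}

\subsection{Infinitesimals}

We recall some standard tools \cite{BPR}. For a real closed field $K\supseteq\R$, let $K\ext\eps$ be the real closure of $K(\eps_1,\dots,\eps_k)$, where each $\eps_i$ is positive and infinitesimal over the field generated by $K$ and its predecessors. A formula $\Hq\eps\,\theta$ holds in $K$ exactly when $\theta$ holds in $K\ext\eps$. We write $A(K)$ for the extension to $K$ of a semialgebraic set $A$.

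An element of $K\ext\eps$ that is bounded by an element of $K$ has a \emph{standard part} $\st_K$ in $K$. Taking standard parts preserves membership in closed sets defined over $K$.

Order exponent vectors lexicographically, with the last coordinate most significant. If $a<a'$, then $\eps^{a'}/\eps^{a}$ is infinitesimal over $K$. So the sign of a nonzero polynomial $\sum_a c_a\eps^a$ over $K$ is the sign of its nonzero coefficient with least exponent.

Adding an unused infinitesimal does not change $\lim\theta$, so we assume $k\ge1$. Then
\begin{equation}\label{eq:st}
(\lim\theta)(K)=\{\st_K u:\ u\in K\ext\eps^d\text{ is bounded over $K$ and satisfies }\theta\}.
\end{equation}
The inclusion $\supseteq$ is clear. For the converse, take a point of the left-hand side. Its distances to the solutions of $\theta$ form a semialgebraic subset of $K\ext\eps$. The infimum of this subset is below every positive element of $K$, so one of the distances is infinitesimal.

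Finally, every existential formula can be converted in polynomial time to the form $\exists v\,P=0$, where $P$ is a sum of squares of quadratic integer polynomials \cite{SS}.

\subsection{Proof of Lemma~\ref{lem:inter}}

Write $\chi=\exists v\,\chi_0$, where $\chi_0$ is a positive Boolean combination of atoms $p=0$ and $p>0$. Obtain $\chi_\delta$ by replacing each $p>0$ with $p\ge\delta$ and adding the conjunct $|(u,v)|\le1/\delta$ under the quantifier. Put
\[
\theta'(u;\tau,\delta,\eta,\eps):=\chi_\delta(u,\tau)\wedge\exists u'\,(\theta(u',\eps)\wedge|u-u'|\le\eta).
\]
Let $K_0=\R\ext\tau$, $K_1=K_0\ext\delta$, $K_2=K_1\ext\eta$ and $K_3=K_2\ext\eps$.

Suppose that $u\in C(K_0)$ satisfies $\chi$. Then it satisfies $\chi_\delta$. Since $u\in C(K_2)$, by \eqref{eq:st} it is within $\eta$ of a solution of $\theta$ over $K_3$. So $u$ satisfies $\theta'$.

Conversely, let $u\in K_3^d$ be bounded over $\R$ and satisfy $\theta'$ with witnesses $v$ and $u'$. By \eqref{eq:st}, $\st_{K_2}u'\in C(K_2)$. Since $C$ is closed, $u_1:=\st_{K_1}u=\st_{K_1}u'$ lies in $C(K_1)$. The conditions in $\chi_\delta$ are closed and bounded over $K_1$, so $u_1$ satisfies $\chi_\delta$ with witness $\st_{K_1}v$. In particular, it satisfies $\chi$. Thus $\st_\R u=\st_\R u_1$ lies in $\lim\,(u\in C\wedge\chi)$, with $\delta$ as an unused infinitesimal. Hence $\theta'$ is the required presentation.

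For \eqref{eq:nonempty}, apply \eqref{eq:st} with $K=\R\ext\rho$. A real point of $C$ gives a solution of norm at most $1/\rho$. Conversely, such a solution gives a point of $C(K)$, and then $C\ne\varnothing$ by transfer. \qed

\subsection{Proof of Lemma~\ref{lem:elim}}

Let $B=\{z\in\R^d:\Hq\tau\,\chi(z,\tau)\}$, and define
\[
B_0=\R^d,\qquad B_{j+1}=\lim\,(z\in B_j\wedge\chi(z,\tau)).
\]
By induction, $B\subseteq B_j$ for all $j$.

\begin{claim}
If $B=\varnothing$ and $B_j\ne\varnothing$, then $\dim B_{j+1}<\dim B_j$.
\end{claim}
\begin{proof}
Take a quantifier-free equivalent of $\chi$, and write each of its polynomials as $\sum_a c_a(z)\tau^a$. Divide $B_j$ into finitely many semialgebraic pieces according to the signs of all the $c_a$.

Let $z\in B_{j+1}$. Then $z=\st_\R\tilde z$, where $\tilde z$ satisfies $\chi$ and lies in $P(\R\ext\tau)$ for some piece $P$. In particular, $z\in\cl P$. Suppose that $z\in P$. Then $c_a(\tilde z)=0$ whenever $c_a(z)=0$, and otherwise $c_a(\tilde z)$ has the nonzero standard part $c_a(z)$. So each polynomial has the same sign at $(\tilde z,\tau)$ as at $(z,\tau)$. This gives $z\in B$, a contradiction. Hence $B_{j+1}$ is covered by the frontiers $\cl P\setminus P$ of the pieces.
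\end{proof}

Consequently, $B\ne\varnothing$ if and only if $B_{d+1}\ne\varnothing$. Iterating Lemma~\ref{lem:inter} gives a presentation of $B_{d+1}$ in polynomial time. By \eqref{eq:nonempty}, it remains to decide a sentence $\Hq\eps_1\cdots\Hq\eps_k\,\xi(\eps)$ with $\xi$ existential. We do this by repeated squaring, as in \cite{Koi,BC}.

By quantifier elimination for one block \cite[Theorem 14.16]{BPR}, $\xi$ has a quantifier-free equivalent whose integer polynomials have degree and coefficient bit length at most $M=2^{\mathrm{poly}(|\xi|)}$. Let $L=2^p\ge M+2$ with $p$ polynomially bounded, and substitute $\eps_i=2^{-L^i}$.

A monomial $\eps^a$ becomes $2^{-\sum_i a_iL^i}$. For the monomials that occur, the numbers $\sum_ia_iL^i$ are distinct multiples of $L$, and they are ordered like the exponent vectors. If the first monomial with a nonzero coefficient becomes $2^{-e}$, then all other terms together have absolute value at most $2^{M+1-L}2^{-e}<2^{-e}$. So every polynomial has the same sign as in $\R\ext\eps$, and the substitution preserves the truth value of $\xi$. The numbers $2^{-L^i}$ are defined from $1/2$ by $pk$ squarings. This yields an equivalent existential sentence of polynomial size. \qed

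\subsection{Proof of Lemma~\ref{lem:sample}}

Write the presentation as $\exists v\,P(u,v,\eps)=0$ with $P$ a sum of squares of quadratic polynomials, and let $N$ be the length of $(u,v)$. Take two further infinitesimals $\lambda$ and $\zeta$, and put $K=\R\ext{\eps,\lambda,\zeta}$. For $\omega=(w,w')$, consider
\[
F(u,v)=P(u,v,\eps)/\zeta+|u-w|^2+\lambda|v-w'|^2 .
\]
Let $\gamma(\omega,u;\eps,\lambda,\zeta)$ say that $(u,v)$ is a critical point of $F$ for some $v$, that is,
\[
\exists v\ \big(2\zeta(w-u)=\nabla_uP\ \wedge\ 2\zeta\lambda(w'-v)=\nabla_vP\big).
\]
Put $\Gamma=\lim\gamma$.

(a) The equations determine $\omega$ from $(u,v)$, so the solution set of $\gamma$ over $K$ has dimension at most $N$. Its projection to any $N+1$ coordinates therefore lies in the zero set of a nonzero polynomial over $K$. Divide this polynomial by a coefficient of largest absolute value and take standard parts. The result is a nonzero real polynomial that vanishes on the corresponding projection of $\Gamma$. Hence $\dim\Gamma\le N$.

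(b) Fix a real $\omega$ and a point $c$ of $C$ nearest to $w$. By \eqref{eq:st}, $P$ has a zero $(u_c,v_c)$ over $\R\ext\eps$ with $\st_\R u_c=c$. Since $\lambda$ is infinitesimal over $\R\ext\eps$, we have $\st_\R F(u_c,v_c)=|c-w|^2$.

The polynomial $F$ is coercive, so by transfer it attains its minimum over $K$ at some point $(u,v)$. Then $(\omega,u)$ satisfies $\gamma$. The inequality $F(u,v)\le F(u_c,v_c)$ has three consequences:
\begin{itemize}
\item $u$ is bounded over $\R$, and $|\st_\R u-w|\le|c-w|$;
\item $v$ is bounded over $\R\ext{\eps,\lambda}$;
\item $P(u,v,\eps)$ is at most a real multiple of $\zeta$.
\end{itemize}
So the standard part of $(u,v)$ over $\R\ext{\eps,\lambda}$ is a zero of $P$. By \eqref{eq:st}, with $\lambda$ as an unused infinitesimal, $\st_\R u\in C$. Thus $\st_\R u$ is a point of $C$ nearest to $w$, and $(\omega,\st_\R u)\in\Gamma$. \qed

\end{document}
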